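\documentclass[12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{alphtheorem}{Theorem}
\renewcommand{\thealphtheorem}{\Alph{alphtheorem}}
\newtheorem{problem}{Problem}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\def\A{\mathcal{A}}
\def\KG{\operatorname{KG}}

\title{Small covers and $G$-free induced subgraphs of Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the Kneser graph $\KG_{n,k}$, the $k$-subsets of an $n$-set are joined
whenever they are disjoint. For every graph $G$ and all large $n$, Alishahi and
Taherkhani~[{\it Journal of Combinatorial Theory, Series A, {\rm 2018}}] found
the largest $G$-free induced subgraphs of $\KG_{n,k}$. We give a short,
self-contained proof of their theorem, including the description of the extremal
families. It is based on the elements common to all small covers of a family,
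and it consists of one count and one greedy step. The proof is valid for all
$n\geq k^3|V(G)|^2$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

Write $[n]=\{1,\ldots,n\}$, and let $\binom{[n]}{k}$ be the collection of its
$k$-subsets. Joining every two disjoint members of this collection gives the
{\it Kneser graph} $\KG_{n,k}$. For $\A\subseteq\binom{[n]}{k}$, the subgraph
induced by $\A$ is written $\KG_{n,k}[\A]$. We call $\A$ {\it $G$-free} if
$\KG_{n,k}[\A]$ contains no copy, induced or not, of the graph $G$. The
{\it constellation} of a set $L\subseteq[n]$ is the family
$$C(L)=\Big\{A\in\binom{[n]}{k}\colon A\cap L\neq\varnothing\Big\},
\qquad\text{of size}\quad \binom{n}{k}-\binom{n-|L|}{k}.$$
This note concerns the following problem of Alishahi and Taherkhani~\cite{AT}.

\begin{problem}\label{problem}
For a given graph $G$, determine the largest $G$-free subfamilies of
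$\binom{[n]}{k}$.
\end{problem}

Several well-studied intersection problems are instances of it.
\begin{itemize}
\item For $G=K_2$, it is solved by the Erd\H{o}s--Ko--Rado theorem~\cite{EKR}.
\item For $G=K_{s+1}$, it is the subject of the Erd\H{o}s matching conjecture,
proved by Erd\H{o}s~\cite{Erdos} for large $n$ and by Frankl~\cite{Frankl} for
$n\geq(2s+1)k-s$.
\item The graphs $K_{1,t}$ and $K_{s,t}$ were treated by Gerbner
{\it et al.}~\cite{GLPPS} and by Katona and Nagy~\cite{KN}, respectively.
\end{itemize}

The general answer involves two notions. Let $\eta(G)$ be the least size of a
color class in any proper coloring of $G$ with $\chi(G)$ colors. An induced
subgraph $G[W]$ is {\it special} if $\chi(G-W)=\chi(G)-1$, where the graph
without vertices has chromatic number $0$.

\begin{alphtheorem}[Alishahi and Taherkhani~\cite{AT}]\label{thm:AT}
Let $k\geq2$, and let $G$ be a graph with $m\geq1$ vertices, $\chi(G)=q$ and
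$\eta(G)=\eta$. There is a number $N(G,k)$ such that, for $n\geq N(G,k)$, every
$G$-free family $\A\subseteq\binom{[n]}{k}$ satisfies
\begin{equation}\label{eq:bound}
|\A|\leq\binom{n}{k}-\binom{n-q+1}{k}+\eta-1.
\end{equation}
Furthermore, a family $\A$ is $G$-free and attains this bound exactly when, for
some $(q-1)$-set $L\subseteq[n]$,
\begin{itemize}
\item[(i)] $C(L)\subseteq\A$ and $|\A\setminus C(L)|=\eta-1$, and
\item[(ii)] $\KG_{n,k}[\A\setminus C(L)]$ contains no copy of a special subgraph
of $G$.
\end{itemize}
\end{alphtheorem}

We have written out two points that are implicit in~\cite{AT}: the inclusion
$C(L)\subseteq\A$, and the convention that special subgraphs are induced in $G$.

The proof in~\cite{AT} combines induction on $q$ with the
Erd\H{o}s--Stone--Simonovits theorem. An elementary approach appears in the
stability results of Gerbner, Methuku, Nagy, Patk\'os and Vizer~\cite{GMNPV}
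(see~\cite{Tah} for further results of that kind). Cao, Lu and
Zhang~\cite[Section~3]{CLZ} prove all of Theorem~\ref{thm:AT} along the same
lines, and extend it to generalized Kneser graphs. These two arguments are the
simplest earlier ones known to us, and the closest to ours. Both fix a degree
threshold and distinguish cases according to how many elements of $[n]$ reach it.
If few do, a large clique is built greedily from sets avoiding them. Otherwise
$G$ is built greedily from sets containing them. Each construction needs its own
estimate for the number of sets excluded at a step, and in~\cite{CLZ} a further
embedding handles the case of equality.

We work instead with the elements that lie in {\it every small cover} of $\A$.
A count that does not use $G$-freeness shows that there are at least $q-1$ of
them. A greedy step that uses no counting then yields both~\eqref{eq:bound} and
the structure of the extremal families. The degree threshold, the case
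distinction, the clique and the second embedding all disappear, and no outside
result is needed.

\begin{theorem}\label{thm:main}
Theorem~{\rm\ref{thm:AT}} holds with $N(G,k)=k^3m^2$.
\end{theorem}

Our contribution is the proof rather than the threshold, since a threshold of the
same order can be extracted from the degree argument. The ingredients have
classical sources. The count consists of two rounds of the branching procedure of
Erd\H{o}s and Lov\'asz~\cite{EL}. Replacing a small set by a member of the family
that avoids all other elements in use is familiar from the $\Delta$-system
method~\cite{DEF}, and greedy extension is applied to Problem~\ref{problem}
in~\cite{GMNPV,CLZ}. The fact that, in a graph, vertices of large degree belong
to all small covers is Buss's rule~\cite{BG}; here membership in all small covers
is taken as the definition.

\section{Proof of Main Results}

\subsection{Preliminaries}
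Let $k$, $G$, $m$, $q$ and $\eta$ be as in Theorem~\ref{thm:AT}, let
$n\geq k^3m^2$, and let $\A\subseteq\binom{[n]}{k}$. A {\it cover} of $\A$ is a
subset of $[n]$ that meets every member of $\A$. Call a cover {\it small} if it
has at most $km$ elements, and put
$$X=\{x\in[n]\colon x\text{ belongs to every small cover of }\A\}.$$
In particular, $X=[n]$ if $\A$ has no small cover.

\subsection{Proofs}
The first lemma is the count, and the second is the greedy step.

\begin{lemma}\label{lem:count}
If $|\A|\geq\binom{n}{k}-\binom{n-q+1}{k}$, then $|X|\geq q-1$.
\end{lemma}

\begin{proof}
Otherwise $X$ lies in a $(q-2)$-set $J\subseteq[n]$. As $X\neq[n]$, there is a
small cover $Y$. For each $y\in Y\setminus J$, choose a small cover $Y_y$ that
omits $y$. A member of $\A$ disjoint from $J$ contains some $y\in Y\setminus J$
and some $z\in Y_y$, and $z\neq y$. Its other $k-2$ elements lie outside
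$J\cup\{y,z\}$. Hence
$$|\A\setminus C(J)|\leq (km)^2\binom{n-q}{k-2}.$$
On the other hand,
$$|\A\setminus C(J)|\geq\binom{n-q+2}{k}-\binom{n-q+1}{k}
=\binom{n-q+1}{k-1}=\frac{n-q+1}{k-1}\binom{n-q}{k-2}.$$
Thus $n\leq(k-1)k^2m^2+q-1<k^3m^2$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:greedy}
Let $L$ be a $(q-1)$-subset of $X$. If $\KG_{n,k}[\A\setminus C(L)]$ contains a
copy of a special subgraph $G[W]$, then $\KG_{n,k}[\A]$ contains a copy of $G$.
\end{lemma}

\begin{proof}
Color $G-W$ properly, using the elements of $L$ as colors. For $v\notin W$, let
$A_v$ be the singleton consisting of the color of $v$. For $v\in W$, let
$A_v\in\A\setminus C(L)$ be the set representing $v$ in the given copy. Then
\begin{itemize}
\item[$(*)$] adjacent vertices have disjoint sets, and the sets that are not
singletons from $L$ are distinct members of $\A$.
\end{itemize}
Suppose that some $A_v$ is a singleton $\{x\}$, and let
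$Z=\bigcup_{u\in V(G)}A_u$. The set $Z\setminus\{x\}$ has at most $km$ elements
and omits $x\in X$, so it is not a cover. Hence some $A\in\A$ satisfies
$A\cap Z\subseteq\{x\}$. Replace $A_v$ by $A$. The sets at the neighbors of $v$
lie in $Z\setminus\{x\}$, so they are disjoint from $A$. Also $A\not\subseteq Z$
because $k\geq2$, so $A$ is not already in use. Thus $(*)$ is preserved. Once all
singletons have been replaced, $(*)$ describes a copy of $G$ in $\KG_{n,k}[\A]$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{thm:main}}]
Let $\A$ be $G$-free, with size at least the right-hand side of~\eqref{eq:bound}.
By Lemma~\ref{lem:count} there is a $(q-1)$-set $L\subseteq X$, and by
Lemma~\ref{lem:greedy} it satisfies~(ii). A color class of size $\eta$ in a
proper $q$-coloring of $G$ induces an edgeless special subgraph, and any $\eta$
sets carry a copy of that subgraph. So (ii) gives $|\A\setminus C(L)|\leq\eta-1$,
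and
$$|\A|=|\A\cap C(L)|+|\A\setminus C(L)|\leq|C(L)|+\eta-1.$$
This is~\eqref{eq:bound}, and equality forces~(i).

The converse is checked as in~\cite{AT,CLZ}. Suppose that (i) and (ii) hold. Then
$\A$ has the required size. If $\KG_{n,k}[\A]$ contains a copy of $G$, let $W$
consist of the vertices of $G$ whose sets avoid $L$. Coloring each remaining
vertex by an element of $L$ in its set shows that $\chi(G-W)\leq q-1$. Deleting a
vertex lowers the chromatic number by at most one, so some subset of $W$ induces
a special subgraph. This contradicts~(ii), and hence $\A$ is $G$-free.
\end{proof}

Families satisfying (i) and (ii) exist for every $n\geq k^3m^2$. Indeed,
$\binom{n-q}{k-1}\geq n-q\geq\eta$, so we may add to $C(L)$ a collection of
$\eta-1$ sets that avoid $L$ and share an element. These induce no edge, whereas
an edgeless special subgraph is a color class of a proper $q$-coloring and
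therefore has at least $\eta$ vertices.

\begin{thebibliography}{99}

\bibitem{AT}
M.~Alishahi and A.~Taherkhani, Extremal $G$-free induced subgraphs of Kneser
graphs, {\it J. Combin. Theory Ser. A} 159 (2018), 269--282.

\bibitem{BG}
J.~F. Buss and J.~Goldsmith, Nondeterminism within P, {\it SIAM J. Comput.} 22
(1993), 560--572.

\bibitem{CLZ}
M.~Cao, M.~Lu and H.~Zhang, Generalizations of the Erd\H{o}s Matching Conjecture
for the $t$-matching number, arXiv:2508.12679.

\bibitem{DEF}
M.~Deza, P.~Erd\H{o}s and P.~Frankl, Intersection properties of systems of finite
sets, {\it Proc. London Math. Soc. (3)} 36 (1978), 369--384.

\bibitem{Erdos}
P.~Erd\H{o}s, A problem on independent $r$-tuples, {\it Ann. Univ. Sci. Budapest.
E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko and R.~Rado, Intersection theorems for systems of finite
sets, {\it Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

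\bibitem{EL}
P.~Erd\H{o}s and L.~Lov\'asz, Problems and results on $3$-chromatic hypergraphs
and some related questions, in {\it Infinite and Finite Sets}, Colloq. Math. Soc.
J\'anos Bolyai 10, North-Holland, 1975, 609--627.

\bibitem{Frankl}
P.~Frankl, Improved bounds for Erd\H{o}s' matching conjecture, {\it J. Combin.
Theory Ser. A} 120 (2013), 1068--1072.

\bibitem{GLPPS}
D.~Gerbner, N.~Lemons, C.~Palmer, B.~Patk\'os and V.~Sz\'ecsi, Almost
intersecting families of sets, {\it SIAM J. Discrete Math.} 26 (2012),
1657--1669.

\bibitem{GMNPV}
D.~Gerbner, A.~Methuku, D.~T. Nagy, B.~Patk\'os and M.~Vizer, Stability results
for vertex Tur\'an problems in Kneser graphs, {\it Electron. J. Combin.} 26(2)
(2019), P2.13.

\bibitem{KN}
G.~O.~H. Katona and D.~T. Nagy, Union-intersecting set systems, {\it Graphs
Combin.} 31 (2015), 1507--1516.

\bibitem{Tah}
A.~Taherkhani, Size and structure of large $(s,t)$-union intersecting families,
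{\it Electron. J. Combin.} 29(2) (2022), P2.25.

\end{thebibliography}

\end{document}
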